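\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\renewcommand{\H}{\mathcal{H}^1}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dist}{dist}

\title{A short proof that a self-similar infinite binary tree is a Steiner tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Steiner problem asks for a shortest set $\mathcal{S}$ whose union with a given compact set is connected.
Cherkashin and Teplitskaya showed that the planar self-similar binary tree with ratio $\lambda<1/300$ solves this problem for its root and its leaves.

We give a short proof which uses neither the existence nor the regularity of minimizers. It works for every sequence of ratios $\lambda_i\le 1/22$, and its equality case gives uniqueness.
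\end{abstract}

\section{Introduction}

Let $A$ be a compact subset of the plane, whose points are called \textit{terminals}. In the Steiner problem one minimizes the length (the one-dimensional Hausdorff measure $\H$) over all sets $\mathcal{S}$ for which $\mathcal{S}\cup A$ is connected. A minimizer is called a \textit{Steiner tree} for $A$.

For finite $A$ the theory is classical~\cite{GP}. For general $A$, Paolini and Stepanov~\cite{PS13} proved that a minimizer exists and that, if its length is finite, it is a locally finite graph without loops away from the terminals. It is usually hard to verify that a particular tree is a minimizer, since it has to be compared with trees of all other combinatorial types. This paper deals with a family of trees for which the comparison reduces to two cases.

\subsection{The infinite binary tree}

We recall the construction from~\cite{PST}. Identify the plane with $\mathbb{C}$, put $\omega=e^{i\pi/3}$, and let $\Lambda=\{\lambda_i\}_{i=0}^\infty$ be a sequence of small positive numbers. The only edge of level $0$ goes from the root $0$ to the point $1$. At the end of each edge of level $i$ start two edges of level $i+1$; as vectors, they are equal to the parent edge multiplied by $\lambda_i\omega$ and by $\lambda_i\omega^{-1}$. The infinite branches converge to the \textit{leaves}
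\begin{equation}
1+\sum_{n=0}^\infty \lambda_0\cdots\lambda_n\,\omega^{s_0+\dots+s_n},\qquad s_0,s_1,\ldots\in\{1,-1\}.
\label{leaf}
\end{equation}
Denote the set of leaves by $A(\Lambda)$ and put $A_\infty(\Lambda)=A(\Lambda)\cup\{0\}$. The edges and the leaves together form a compact connected set $\Sigma(\Lambda)$, which is the closure of the union of the edges.

\begin{theorem}[Paolini--Stepanov--Teplitskaya,~\cite{PST}]
\label{thPST}
If $\lambda_i<1/5000$ for all $i$ and $\sum_i\lambda_i<\pi/5040$, then $\Sigma(\Lambda)$ is the unique Steiner tree for $A_\infty(\Lambda)$.
\end{theorem}

The same paper asked whether a constant sequence $\lambda_i=\lambda$ also works. The tree is then self-similar, and its set of leaves has positive Hausdorff dimension $-\ln 2/\ln\lambda$.

\begin{theorem}[Cherkashin--Teplitskaya,~\cite{CT}]
\label{thCT}
If $\lambda_i=\lambda<1/300$ for all $i$, then $\Sigma(\Lambda)$ is a Steiner tree for $A_\infty(\Lambda)$.
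\end{theorem}

The proof in~\cite{CT} shows that a minimizer is a tripod outside two small discs and then symmetrizes it level by level. Paolini and Stepanov~\cite{PS23} simplified and generalized this idea. They obtained minimality and uniqueness for a constant ratio $\lambda<1/25$, and also treated the union of three rotated copies of the tree.

Our aim is a short proof of the following statement, which contains Theorems~\ref{thPST} and~\ref{thCT}.

\begin{theorem}
\label{main}
If $0<\lambda_i\le 1/22$ for all $i$, then $\Sigma(\Lambda)$ is a Steiner tree for $A_\infty(\Lambda)$. It is unique in the sense that $\overline{\mathcal{S}\cup A_\infty(\Lambda)}=\Sigma(\Lambda)$ for every Steiner tree $\mathcal{S}$ for $A_\infty(\Lambda)$.
\end{theorem}

Let $L$ be the total length of the edges. The idea is to prove that \textit{every} continuum containing the leaves and an \textit{arbitrary} point $z$ has length at least $L-\Re z$. Either such a continuum contains two disjoint arcs which are already long enough, or it splits into a trunk and two smaller instances of the same problem. Hence the largest possible error in the inequality is at most $1/11$ of itself, so there is no error.

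The closest earlier argument is that of~\cite{PS23}. From it we take the plan of cutting at the first branching point and rescaling, the comparison with a sum of two distances (Lemma~\ref{distances}) and, for uniqueness, the idea of following the distance between the trunk and the axis. The term $\Re z$ corresponds to replacing the root by a line, as is done in both~\cite{CT} and~\cite{PS23}. Identity~\eqref{viviani} below is a form of Viviani's theorem on equilateral triangles, which both papers use. For graphs, a recursion over trees with a free extra terminal goes back to Dreyfus and Wagner~\cite{DW}.

The difference is that~\cite{CT} and~\cite{PS23} cut a minimizer. They need its existence and regularity, and they have to determine its shape near the root and locate the cut before the step can be repeated. Here the cut is made in an arbitrary continuum (Lemma~\ref{split}), and its position is irrelevant because $z$ is unrestricted. So all these steps disappear, and so does the symmetrization.

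In~\cite{CT} it is asked whether a binary tree with uniformly bounded ratios is the unique Steiner tree for its terminals. Theorem~\ref{main} confirms this for small ratios that depend only on the level. We do not consider ratios depending on the branch, nor the threefold tree of~\cite{PS23}, and we do not claim that $1/22$ is sharp.

\section{Proof of Theorem~\ref{main}}

Throughout the proof all sequences satisfy $0<\lambda_i\le 1/22$. Put $\Lambda'=\{\lambda_{i+1}\}_{i=0}^\infty$ and $f_\pm(z)=1+\lambda_0\omega^{\pm1}z$. The set $A(\Lambda)$ is the union of two complex conjugate sets $A_\pm=f_\pm(A(\Lambda'))$, which correspond to $s_0=\pm1$ in~\eqref{leaf}. The sum $L(\Lambda)$ of the lengths of all edges satisfies
\begin{equation}
L(\Lambda)=1+2\lambda_0L(\Lambda'),\qquad L(\Lambda)\le\sum_{n=0}^\infty 11^{-n}=1.1.
\label{length}
\end{equation}
For every $n$ the leaves are covered by $2^n$ discs of radius $22^{-n}$. Therefore $\H(A(\Lambda))=0$ and $\H(\Sigma(\Lambda))\le L(\Lambda)$.

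A \textit{continuum} is a compact connected set. An \textit{arc} is a homeomorphic image of a closed segment, or a single point. Recall that the length of a connected set is at least its diameter. The only results we quote are the following standard facts, see~\cite[Proposition~2.2 and Lemma~2.6]{PS13}.

\setcounter{lemma}{-1}
\begin{lemma}
\label{standard}
\begin{itemize}
\item[(i)] The closure of a connected planar set of finite length is a continuum of the same length.
\item[(ii)] Any two points of a planar continuum of finite length are joined by an arc inside it.
\end{itemize}
\end{lemma}

\begin{lemma}
\label{split}
Let a planar continuum $K$ of finite length contain a point $z$ and disjoint nonempty sets $P_+$, $P_-$. Suppose that
\[
\H(K)<\dist(z,P_+\cup P_-)+\dist(P_+,P_-).
\]
Then $K$ contains a point $t$, an arc $K_0$ from $z$ to $t$, and continua $K_\pm\supset P_\pm\cup\{t\}$ such that
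\[
\H(K)\ge\H(K_0)+\H(K_+)+\H(K_-).
\]
\end{lemma}

\begin{proof}
All arcs below lie in $K$; they exist by Lemma~\ref{standard}(ii). The assumption implies that
\begin{equation}
\text{every arc from $z$ to $P_+\cup P_-$ meets every arc from $P_+$ to $P_-$.}
\tag{$*$}\label{meet}
\end{equation}
Take an arc $\gamma$ from some $p_+\in P_+$ to some $p_-\in P_-$. Let $K_0$ be an arc from $z$ to $\gamma$, stopped at its first point $t$ on $\gamma$. The point $t$ divides $\gamma$ into arcs $\gamma_+\ni p_+$ and $\gamma_-\ni p_-$. Put $Y=K_0\cup\gamma$. For each $p\in P_+\cup P_-$ choose an arc $\alpha_p$ from $p$ to $Y$, stopped at its first point $e_p$ on $Y$. Let $p\in P_+$ and $q\in P_-$. Each of the following situations contradicts~\eqref{meet}.
\begin{itemize}
\item If $e_p\in K_0\setminus\{t\}$, then the arc going from $z$ along $K_0$ to $e_p$ and then along $\alpha_p$ to $p$ misses $\gamma$.
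\item If $e_p\in\gamma_-\setminus\{t\}$, then the arc going from $p$ along $\alpha_p$ to $e_p$ and then along $\gamma_-$ to $p_-$ misses $K_0\cup\gamma_+$.
\item If $\alpha_p$ meets $\alpha_q$ outside $Y$, then $(\alpha_p\cup\alpha_q)\setminus Y$ contains an arc from $p$ to $q$, which misses $K_0\cup\gamma_+$.
\end{itemize}
Thus $e_p\in\gamma_+$, in the same way $e_q\in\gamma_-$, and $\alpha_p\cap\alpha_q\subset Y$.

Let $U_\pm$ be the union of $\gamma_\pm$ and the arcs $\alpha_p$, where $p$ runs over an at most countable dense subset of $P_\pm$. Then $K_0$, $U_+$, $U_-$ are connected Borel subsets of $K$, and any two of them have only the point $t$ in common. So the sum of their lengths is at most $\H(K)$. By Lemma~\ref{standard}(i) we may take $K_\pm=\overline{U_\pm}$.
\end{proof}

\begin{lemma}
\label{distances}
Every leaf has real part greater than $1$, the sets $A_+$ and $A_-$ are disjoint, and for every $z\in\mathbb{C}$
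\[
\dist(z,A(\Lambda))+\dist(A_+,A_-)>L(\Lambda)-\Re z.
\]
\end{lemma}

\begin{proof}
By~\eqref{leaf} a point of $A_+$ has the form $1+\lambda_0w$, where $w=\omega+\lambda_1u+r$ with $u\in\{1,\omega^2\}$ and $|r|\le\sum_{n\ge2}22^{-n}=1/462$. Hence
\[
\Re w\ge\frac12-\frac1{44}-\frac1{462}>0.475,\qquad \Im w\ge\frac{\sqrt3}{2}-\frac1{462}>0.863.
\]
Since $A_-$ is conjugate to $A_+$, this gives the first two claims and the bounds
\[
\dist(z,A(\Lambda))\ge1+0.475\lambda_0-\Re z,\qquad \dist(A_+,A_-)\ge1.726\lambda_0.
\]
They add up to $1+2.201\lambda_0-\Re z$, whereas $L(\Lambda)\le1+2.2\lambda_0$ by~\eqref{length}.
\end{proof}

We can now prove Theorem~\ref{main}.

\paragraph{Minimality.}
Consider all triples $X=(\Lambda,K,z)$, where $K\supset A(\Lambda)$ is a continuum of finite length and $z\in K$. Define the \textit{excess} of a triple by
\[
E(X)=\H(K)+\Re z-L(\Lambda),
\]
and let $m$ be the infimum of $E$ over all triples. As $K$ joins $z$ to a leaf, $\H(K)\ge1-\Re z$, so $m\ge-0.1$. The triple $(\Lambda,\Sigma(\Lambda),0)$ shows that $m\le0$. We claim that $m=0$.

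Suppose that $E(X)\le0$. By Lemma~\ref{distances} we may apply Lemma~\ref{split} with $P_\pm=A_\pm$, which gives $t$, $K_0$ and $K_\pm$. After rescaling we obtain two new triples
\[
X_\pm=(\Lambda',f_\pm^{-1}(K_\pm),z_\pm),\qquad z_\pm=f_\pm^{-1}(t)=\omega^{\mp1}(t-1)/\lambda_0.
\]
Since $\omega+\omega^{-1}=1$,
\begin{equation}
\lambda_0(z_++z_-)=t-1.
\label{viviani}
\end{equation}
By definition $\H(K_\pm)=\lambda_0\bigl(L(\Lambda')-\Re z_\pm+E(X_\pm)\bigr)$. Adding these two equalities and using~\eqref{length} and~\eqref{viviani}, we get
\begin{equation}
\H(K_+)+\H(K_-)=L(\Lambda)-\Re t+\lambda_0\bigl(E(X_+)+E(X_-)\bigr).
\label{branches}
\end{equation}
So the conclusion of Lemma~\ref{split} becomes
\begin{equation}
E(X)\ge\bigl[\H(K_0)-\Re(t-z)\bigr]+\lambda_0\bigl(E(X_+)+E(X_-)\bigr).
\label{step}
\end{equation}
The term in square brackets is nonnegative, because $K_0$ joins $z$ to $t$. Hence $E(X)\ge2\lambda_0m\ge m/11$. The bound $E(X)\ge m/11$ is trivial for triples with $E(X)>0$. Thus $m\ge m/11$, which means that $m=0$.

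Now let $\mathcal{S}$ be any set of finite length such that $\mathcal{S}\cup A_\infty(\Lambda)$ is connected. Since $\H(A_\infty(\Lambda))=0$, Lemma~\ref{standard}(i) shows that $K=\overline{\mathcal{S}\cup A_\infty(\Lambda)}$ is a continuum of length $\H(\mathcal{S})$. The inequality $E(\Lambda,K,0)\ge0$ gives
\[
\H(\mathcal{S})\ge L(\Lambda)\ge\H(\Sigma(\Lambda)).
\]
So $\Sigma(\Lambda)$ is a Steiner tree for $A_\infty(\Lambda)$, and its length is $L(\Lambda)$. In particular, Theorem~\ref{thCT} is proved.

\paragraph{Uniqueness.}
Call a triple \textit{tight} if its excess is zero, and let $X=(\Lambda,K,z)$ be tight. All terms on the right-hand side of~\eqref{step} are nonnegative, so they vanish. Thus $X_+$ and $X_-$ are tight, and $K_0$ is the horizontal segment $[z,t]$. By~\eqref{viviani},
\begin{equation}
\Im z=\Im t=\lambda_0(\Im z_++\Im z_-).
\label{height}
\end{equation}
Each of $K_\pm$ joins $t$ to a leaf, and the leaves have modulus at most $1.1$. So~\eqref{branches} gives $2(|t|-1.1)\le1.1+|t|$, that is, $|t|\le3.3$. Therefore the supremum $h$ of $|\Im z|$ over all tight triples is finite. By~\eqref{height} we have $h\le h/11$, so $h=0$. In particular $z_+$ and $z_-$ are real. This forces $t=1$ and $z_\pm=0$, since otherwise $z_-/z_+=\omega^2$.

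We have shown that if $(\Lambda,K,0)$ is tight, then $K$ contains $[0,1]$ and continua $K_\pm$ for which the triples $(\Lambda',f_\pm^{-1}(K_\pm),0)$ are tight. By induction on the level, $K$ contains every edge of $\Sigma(\Lambda)$, and being closed it contains $\Sigma(\Lambda)$. Any further point of $K$ would be joined to $\Sigma(\Lambda)$ by an arc in $K$ with positive length outside $\Sigma(\Lambda)$, which is impossible because $\H(K)=L(\Lambda)=\H(\Sigma(\Lambda))$. Hence $K=\Sigma(\Lambda)$. For a Steiner tree $\mathcal{S}$ the triple $(\Lambda,\overline{\mathcal{S}\cup A_\infty(\Lambda)},0)$ is tight, and the theorem follows. \qed

\end{document}
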